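\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cqg}{\mathbb{C}_q[G]}
\newcommand{\cqgl}{\mathbb{C}_q[G/L_S]}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\gproots}{\overline{R^+_S}}
\newcommand{\hght}{\mathrm{ht}}
\newcommand{\wght}{\mathrm{wt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\kow}{\varDelta}
\newcommand{\ot}{\otimes}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\rh}{\hat{R}}
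\newcommand{\Ubar}{\overline{U}}
\newcommand{\one}{\bar{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\bt}{\mathbf{t}}

\title{The Dual Coalgebra of Quantized Generalized Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The dual coalgebra of the quantized coordinate ring $\cqgl$ is determined for
every generalized flag manifold and every $q$ which is not a root of unity.
It is pointed, has an explicit basis, and is a finite direct sum of cyclic
$\cqg^\circ$-modules indexed by certain sets of orthogonal roots. Its locally
finite part is the summand $U/UK^+$. This removes the irreducibility
hypothesis from a theorem of Heckenberger and Kolb.

It follows that there are exactly $2(\mathrm{rank}\,G-\#S)$ finite dimensional
irreducible covariant first order differential calculi over $\cqgl$.
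\end{abstract}

\section{Introduction}
Fix a complex simple Lie algebra $\gfrak$ with simply connected group $G$, and
a nonzero complex number $q$ which is not a root of unity. A proper subset $S$
of the set $\pi$ of simple roots determines a parabolic subgroup $P_S\subset G$
with Levi factor $L_S$, and a Hopf subalgebra $K=U_q(\mathfrak{l}_S)$ of
$U=U_q(\gfrak)$. The quantized flag manifold $\B=\cqgl$ is the algebra of
$K$-invariants in $\cqg$. Its dual coalgebra $\B^\circ$ consists of the matrix
coefficients of the finite dimensional $\B$-modules. Evaluation maps the
coalgebra $\Ubar=U/UK^+$ into the locally finite part
\begin{align*}
  F(\B^\circ,K)=\{f\in\B^\circ\,|\,\dim(Kf)<\infty\}.
\end{align*}
Heckenberger and Kolb \cite[Thm.~6.5]{HK04} proved that this map is bijective
if $G/P_S$ is irreducible, that is, a compact Hermitian symmetric space.

This paper treats arbitrary $S$ and describes the whole of $\B^\circ$. The main
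results (Theorems \ref{dual} and \ref{locfin}) are
\begin{align}\label{intro}
  \B^\circ=\bigoplus_{\Theta}\cqg^\circ\chi_\Theta,\qquad
  F(\B^\circ,K)=\cqg^\circ\chi_\emptyset=\Ubar.
\end{align}
Here $\Theta$ runs through a finite family of sets of orthogonal roots, defined
combinatorially in Section \ref{genflag}, and $\chi_\Theta$ is a character of
$\B$. All finite dimensional simple $\B$-modules are one-dimensional, the
$\chi_\Theta$ represent their orbits under the maximal torus, and each summand
in (\ref{intro}) is given an explicit basis.

By \cite{HK03}, finite dimensional covariant first order differential calculi
over $\B$ correspond to certain subspaces of $F(\B^\circ,K)$. Thus (\ref{intro})
shows that all of them come from $\Ubar$. We deduce that exactly
$2\,\#(\pi\setminus S)$ of them are irreducible. We also construct calculi of
the classical dimension for all $\gfrak$ and $S$.

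The proof does not use a presentation of $\B$. The coalgebra $\Ubar$ is
bigraded, and its graded dual $\cA$ is an iterated Ore extension containing
$\B$. One may think of $\cA$ as a quantized open cell of $G/L_S$. The central
step is to show that every finite dimensional $\B$-module extends uniquely to
$\cA$. The dual coalgebra of $\cA$ can then be computed one variable at a time.
The same method gives the coradical filtration of $\Ubar$ and the graded
algebra $\bigoplus_k(\B^+)^k/(\B^+)^{k+1}$.

Apart from \cite{HK04}, the closest earlier results are Joseph's description of
$\cqg^\circ$ \cite[9.4]{Jos} and the computation of the dual coalgebra of
Podle\'s' spheres in \cite{HKPod}, which covers $\gfrak=\mathfrak{sl}_2$. Our
use of normal matrix coefficients and of localization follows
\cite[Ch.~9]{Jos}. The list of characters of $\B$ relies on the classification
of the characters of $U^+[w]$ in \cite{HK11}. Characters of the related
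reflection equation algebra of type $A$ were found in \cite{Mud}. Calculi on
flag manifolds which are not irreducible have been constructed from subspaces
of $U$ in \cite{OS} and \cite{Mat}, see also \cite{CHP}. To our knowledge
$F(\B^\circ,K)$ was known only in the irreducible case, and $\B^\circ$ only for
$\gfrak=\mathfrak{sl}_2$.

Section \ref{genflag} fixes the notation for flag manifolds and introduces the
sets $\Theta$. Section \ref{qflag} collects facts on quantum groups and proves
two lemmas on line bundles. The algebra $\cA$ is studied in Section \ref{Ubar}.
Section \ref{findim} contains the extension result and the classification of
characters. The main theorems are proved in Section \ref{duality} and applied
to differential calculi in Section \ref{diffcalc}.

We write $\kow$, $\vep$, $\kappa$ for coproduct, counit and antipode, and use
Sweedler notation. The kernels of $\vep$ on $K$, $\B$, $\cA$ are denoted by
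$K^+$, $\B^+$, $\cA^+$. Modules are left modules unless stated otherwise, and
$\C\langle Z\rangle$ is the unital subalgebra generated by $Z$. If $V$ is a sum
of weight spaces and $f\in V^\ast$ vanishes on all of them except $V_\nu$, then
we write $\wght(f)=\nu$.

\section{Generalized Flag Manifolds}\label{genflag}
Let $R\supset R^+\supset\pi=\{\alpha_1,\dots,\alpha_r\}$ be the roots, positive
roots and simple roots of $\gfrak$. Let $Q\subset P$ be the root and weight
lattices, $P^+$ the set of dominant weights, and $\omega_i$ the fundamental
weights. The invariant scalar product is scaled so that $(P,P)\subset\Z$. The
maximal torus of $G$ is $H=\Hom(P,\C^\times)$. The Weyl group has length
function $\ell$, reflections $s_\beta$ and longest element $w_0$.

Fix $S\subsetneq\pi$, which is also regarded as a set of indices. Let $w_S$ be
the longest element of the Weyl group of $L_S$, and put
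\begin{gather*}
  R_S^+=R^+\cap\Z S,\qquad \gproots=R^+\setminus R_S^+,\qquad
  M=\#\gproots=\dim G/P_S,\\
  \lambda=\sum_{i\notin S}\omega_i,\qquad \rho=\sum_{i=1}^r\omega_i,\qquad
  \hght_S\Big(\sum_i n_i\alpha_i\Big)=\sum_{i\notin S}n_i.
\end{gather*}
The flag manifold $G/P_S$ is irreducible precisely if $\hght_S(\beta)=1$ for
all $\beta\in\gproots$. This is never assumed below.

Let $\Theta_+,\Theta_-\subset\gproots$. We call
$\Theta=\Theta_+\cup(-\Theta_-)$ \textit{admissible} if the following
conditions hold.
\begin{itemize}
\item[(A1)] The elements of $\Theta$ are pairwise orthogonal.
\item[(A2)] $\ell\big(w_S\prod_{\beta\in\Theta_\pm}s_\beta\big)
  =\ell(w_S)+\#\Theta_\pm$ for both signs.
\item[(A3)] There are no $\alpha\in R_S^+$, $\beta\in\Theta_+$,
  $\gamma\in\Theta_-$ such that both $\beta-\alpha$ and $\gamma-\alpha$ are
  roots.
\end{itemize}
The empty set is admissible. Examples are given after Proposition \ref{chars}.

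\section{Quantum Groups and Quantum Flag Manifolds}\label{qflag}
The algebra $U$ has the usual generators $E_i,F_i,K_i^{\pm1}$ and relations
\cite[4.3]{Jan}. As in \cite{HK04} the coproduct is
\begin{align*}
  \kow K_i=K_i\ot K_i,\quad \kow E_i=E_i\ot K_i+1\ot E_i,\quad
  \kow F_i=F_i\ot1+K_i^{-1}\ot F_i.
\end{align*}
It is opposite to the coproduct in \cite{Jan}, and the results quoted from
there are translated accordingly. Let $U^+,U^-,U^0$ be generated by the $E_i$,
the $F_i$ and the $K_i^{\pm1}$, respectively, and let $K_\gamma$,
$\gamma\in Q$, be the standard basis of $U^0$. The Hopf subalgebra $K$ is
generated by $U^0$ and $E_j,F_j$, $j\in S$. Put $U_S^\pm=U^\pm\cap K$.

Choose a reduced decomposition of $w_0$ which begins with one of $w_S$. It
defines a total order on $R^+$ in which $R_S^+$ comes first and is followed by
the elements $\beta_1<\dots<\beta_M$ of $\gproots$. Let $E_\beta,F_\beta$ be
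the corresponding root vectors. For $\mm\in\N_0^{R^+}$ put
\begin{align*}
  E^\mm=\prod_\beta E_\beta^{m_\beta},\qquad
  F^\mm=\prod_\beta F_\beta^{m_\beta},\qquad
  |\mm|=\sum_\beta m_\beta\beta,
\end{align*}
where the roots decrease from left to right. These monomials are bases of $U^+$
and $U^-$ \cite[8.24]{Jan}. The Levendorskii--Soibelman relations
\cite[Prop.~5.5.2]{LS}, \cite[Sect.~3.1]{HK11} state that
\begin{align}\label{LSrel}
  E_\beta E_\gamma-q^{(\beta,\gamma)}E_\gamma E_\beta\in
  \C\langle E_\delta\,|\,\beta<\delta<\gamma\rangle\qquad
  \mbox{for }\beta<\gamma,
\end{align}
and the same holds with $F$ in place of $E$. The monomials involving only
$\beta_1,\dots,\beta_M$ therefore span subalgebras $N^\pm\subset U^\pm$.
Multiplication $N^\pm\ot U_S^\pm\to U^\pm$ is bijective, and also
$U^\pm=U_S^\pm N^\pm$. The sums of the weight spaces on which $\hght_S$ equals
$\pm n$ are denoted by $U^\pm_{(n)}$ and $N^\pm_{(n)}$. The spaces
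$N^\pm_{(n)}$ are finite dimensional.

The Drinfeld pairing $U^-U^0\times U^+U^0\to\C$ satisfies
\begin{align}\label{drin}
  \pair{y}{xx'}=\pair{y_{(1)}}{x}\pair{y_{(2)}}{x'},\qquad
  \pair{yy'}{x}=\pair{y}{x_{(2)}}\pair{y'}{x_{(1)}},
\end{align}
and $\pair{yK_\gamma}{x}=\pair{y}{xK_\gamma}=\pair{y}{x}$ if $y\in U^-$,
$x\in U^+$ \cite[6.12, 6.13]{Jan}. By \cite[8.29]{Jan} there are nonzero
scalars $\theta_\mm$, with $\theta_0=1$, such that
\begin{align}\label{orth}
  \pair{F^\mm}{E^{\mm'}}=\delta_{\mm,\mm'}\,\theta_\mm^{-1}.
\end{align}
For $y\in U^-$ one has \cite[6.15, 6.17]{Jan}
\begin{align}\label{comm}
\begin{gathered}
  E_iy-yE_i=K_iy'-y''K_i^{-1},\qquad y',y''\in U^-,\\
  \pair{y'}{x}=-\pair{y}{E_ix},\qquad \pair{y''}{x}=-\pair{y}{xE_i}
  \qquad\mbox{for all }x\in U^+.
\end{gathered}
\end{align}
The corresponding formulas for $U^+$ are obtained by applying the automorphism
$E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ \cite[6.16]{Jan}.

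Let $V,V'$ be $U$-modules which are sums of weight spaces with weights in $P$.
Assume that each vector of $V$ is killed by almost all $F^\mm$, or that each
vector of $V'$ is killed by almost all $E^\mm$. By (\ref{orth}) and
\cite[7.1--7.3]{Jan} the formula
\begin{align}\label{braid}
  \rh(v\ot v')=q^{-(\wght(v),\wght(v'))}\sum_\mm\theta_\mm\,
  E^\mm v'\ot F^\mm v
\end{align}
defines a $U$-linear map $V\ot V'\to V'\ot V$.

For $\mu=\sum n_i\omega_i\in P^+$ let $V(\mu)$ be the simple module with
highest weight vector $v_\mu$. Let $f_\mu\in V(\mu)^\ast$ be the functional of
weight $\mu$ with $f_\mu(v_\mu)=1$, and let $u_{-\mu}$ be a lowest weight
vector of $V(-w_0\mu)$. The annihilators of $v_\mu$ in $U^-$, of $u_{-\mu}$ in
$U^+$ and of $f_\mu$ in $U^+$ are \cite[4.3.6]{Jos}
\begin{align}\label{ann}
  \sum_iU^-F_i^{n_i+1},\qquad \sum_iU^+E_i^{n_i+1},\qquad
  \sum_iE_i^{n_i+1}U^+.
\end{align}

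The algebra $U^\ast$ is a $U$-bimodule algebra via $(xfy)(u)=f(yux)$. The
matrix coefficients $c_{f,v}(u)=f(uv)$ of the modules $V(\mu)$ span the Hopf
algebra $\cqg\subset U^\ast$. Let $\cqg_{\nu,\mu}$ be the span of the $c_{f,v}$
with $\wght(f)=\nu$ and $\wght(v)=\mu$. For $b\in\cqg_{\nu,\mu}$ and
$c\in\cqg_{\nu',\mu'}$ the $U$-linearity of (\ref{braid}) means that
\begin{align}\label{RTT}
  q^{-(\mu,\mu')}\sum_\mm\theta_\mm(E^\mm c)(F^\mm b)=
  \sum_\mm\theta_\mm q^{-(\nu+|\mm|,\nu'-|\mm|)}(bF^\mm)(cE^\mm).
\end{align}
The elements $a_\mu=c_{f_\mu,v_\mu}$ satisfy $a_\mu a_\nu=a_{\mu+\nu}$. We
abbreviate $a=a_\lambda$.

For $n\in\Z$ let $\vep_n$ be the character of $K$ which vanishes on $E_j,F_j$
and maps $K_i$ to $q^{n(\lambda,\alpha_i)}$. Define
\begin{align*}
  \cL_n=\{b\in\cqg\,|\,kb=\vep_n(k)b\mbox{ for all }k\in K\},\qquad
  \cL=\bigoplus_{n\in\Z}\cL_n.
\end{align*}
Then $\cL$ is a graded algebra, each $\cL_n$ is a right $U$-module, and
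$\B=\cqgl=\cL_0$. For $n\ge0$ one has $c_{f,v_{n\lambda}}\in\cL_n$ and
$c_{g,u_{-n\lambda}}\in\cL_{-n}$. The next lemma is well known.

\begin{lemma}\label{strong}
One has $1\in\sum_f c_{f,v_\lambda}\cL_{-1}$ and $1\in\cL_{-1}\cL_1$. The
functor $X\mapsto\cL\ot_\B X$ is an equivalence from $\B$-modules to graded
$\cL$-modules.
\end{lemma}
\begin{proof}
A nonzero invariant functional on $V(\lambda)\ot V(-w_0\lambda)$ is a
nondegenerate pairing, so it does not vanish on $v_\lambda\ot u_{-\lambda}$.
The corresponding matrix coefficient is a nonzero constant. This gives the
first relation, and interchanging the factors gives the second. Hence $\cL$ is
strongly graded, and the last statement is \cite[Thm.~2.8]{Dade}.
\end{proof}

\begin{lemma}\label{noideal}
For each $n\in\N$ the two-sided ideal $J=\cL a^n\cL$ equals $\cL$.
\end{lemma}
\begin{proof}
Write $v=v_{n\lambda}$ and $f=f_{n\lambda}$, so that $a^n=c_{f,v}$. Choose $l$
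such that $N^-_{(k)}v=0$ for all $k>l$, and put $u=u_{-l\lambda}$. Let $\Lambda$
be the set of all $\mm$ such that $E^\mm\in N^+_{(k)}$ for some $k\le l$. Then
$F^\mm v=0$ for $\mm\notin\Lambda$. By (\ref{ann}) the vectors $E^\mm u$,
$\mm\in\Lambda$, are linearly independent.

Apply (\ref{RTT}) to $b=a^n$ and $c=c_{g,u}\in\cL_{-l}$. As $fF^\mm=0$ for
$\mm\neq0$, the right hand side is a multiple of $a^nc$. Hence
\begin{align*}
  \sum_{\mm\in\Lambda}\theta_\mm\,c_{g,E^\mm u}\,c_{f,F^\mm v}\in J
  \qquad\mbox{for all }g\in V(-lw_0\lambda)^\ast.
\end{align*}
For dual bases $\{e_k\}$, $\{g_k\}$, any vector $u'$ and any functional $h$ one
has $\sum_k\kappa(c_{h,e_k})c_{g_k,u'}=h(u')$. It follows that
\begin{align*}
  \sum_{\mm\in\Lambda}\theta_\mm\,h(E^\mm u)\,c_{f,F^\mm v}\in\cqg J
  \qquad\mbox{for all }h\in V(-lw_0\lambda)^\ast.
\end{align*}
By linear independence each $c_{f,F^\mm v}$ lies in $\cqg J$. Thus
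$c_{f,v'}\in\cqg J$ for all $v'\in V(n\lambda)$, and so
$1=\kappa^{-1}\big((a^n)_{(2)}\big)(a^n)_{(1)}\in\cqg J$.

The left $K$-module $\cqg$ is semisimple. The isotypical components of type
different from all $\vep_k$ span a complement of $\cL$ which is stable under
right multiplication by $\cL$. Therefore $\cqg J\cap\cL=J$, and $1\in J$.
\end{proof}

\section{The Coalgebra $\Ubar=U/UK^+$ and its Graded Dual}\label{Ubar}
The subalgebra of $U$ generated by $K$ and $U^+$ has the triangular
decompositions $U_S^-U^0U^+=U^+U^0U_S^-$. Hence multiplication
$N^-\ot N^+\ot K\to U$ is bijective. This subalgebra is graded by $\hght_S$
with components $N^+_{(n)}K$, so $KN^+_{(n)}\subset N^+_{(n)}K$. Similarly
$KN^-_{(m)}\subset N^-_{(m)}K$. Writing $\one$ for the class of $1$ we get
\begin{align*}
  \Ubar=\bigoplus_{m,n\ge0}\Ubar_{m,n},\qquad
  \Ubar_{m,n}:=U^-_{(m)}U^+_{(n)}\one\cong N^-_{(m)}\ot N^+_{(n)},
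\end{align*}
and each $\Ubar_{m,n}$ is a finite dimensional $K$-module. The coproducts of
$U^\pm U^0$ respect $\hght_S$, so this is a bigrading of the coalgebra $\Ubar$.
Consequently
\begin{align*}
  \cA=\bigoplus_{m,n\ge0}\cA_{m,n}\subset\Ubar^\ast\subset U^\ast,\qquad
  \cA_{m,n}=(\Ubar_{m,n})^\ast,
\end{align*}
is a bigraded right $K$-module algebra. It has the subalgebras
$\cA_-=\bigoplus_m\cA_{m,0}$ and $\cA_+=\bigoplus_n\cA_{0,n}$.

Consider the generalized Verma modules $\Ubar_-=\Ubar/\sum_iUE_i\one$ and
$\Ubar_+=\Ubar/\sum_iUF_i\one$. The projections $\Phi_\mp:\Ubar\to\Ubar_\mp$
identify the $K$-module coalgebras $\bigoplus_m\Ubar_{m,0}$ and
$\bigoplus_n\Ubar_{0,n}$ with $\Ubar_-$ and $\Ubar_+$, respectively. Thus
$\cA_\pm$ is the graded dual of $\Ubar_\pm$, as in \cite{SV}, and in particular
a right $U$-module. By (\ref{drin}) and (\ref{orth}) the formulas
\begin{align*}
  \iota_-(x)(y\one)&=\pair{y}{x},\qquad x\in N^+,\ y\in U^-,\\
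  \iota_+(y)(x\one)&=\pair{y}{x},\qquad y\in N^-,\ x\in U^+,
\end{align*}
define an algebra isomorphism $\iota_-:N^+\to\cA_-$ and an algebra
antiisomorphism $\iota_+:N^-\to\cA_+$.

\begin{lemma}\label{cross}
Multiplication $\cA_-\ot\cA_+\to\cA$ is bijective. Weight vectors
$\phi\in\cA_-$ and $\psi\in\cA_+$ satisfy
\begin{align}\label{crossrel}
  \phi\psi=\sum_{|\mm|\in\Z S}\theta_\mm\,
  q^{-(\wght(\psi)+|\mm|,\wght(\phi)-|\mm|)}(\psi F^\mm)(\phi E^\mm).
\end{align}
\end{lemma}
\begin{proof}
Let $\phi\in\cA_{m,0}$, $\psi\in\cA_{0,n}$ and $u\in\Ubar_{m,n}$. Put
$\kow_{-+}=(\Phi_-\ot\Phi_+)\kow$ and $\kow_{+-}=(\Phi_+\ot\Phi_-)\kow$. Since
$\Phi_-$ vanishes on $\Ubar_{m',n'}$ for $n'>0$, one has
\begin{align*}
  (\phi\psi)(u)=(\phi\ot\psi)(\kow_{-+}u),\qquad
  (\psi\phi)(u)=(\psi\ot\phi)(\kow_{+-}u).
\end{align*}
For weight vectors $y\in N^-_{(m)}$ and $x\in N^+_{(n)}$ the element
$\kow_{-+}(yx\one)=y(\one\ot x\one)$ equals $y\one\ot x\one$ up to terms whose
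first factor has weight higher than $\wght(y)$. So the transpose of the
multiplication map $\cA_{m,0}\ot\cA_{0,n}\to\cA_{m,n}$ is unitriangular. This
proves the first claim.

The maps $\kow_{-+}$ and $\rh\circ\kow_{+-}$ are $U$-linear and agree on
$\one$, so they are equal. Evaluate both at $u$ and apply $\phi\ot\psi$. If
$|\mm|\notin\Z S$ then $\phi E^\mm\in\cA_{m',0}$ with $m'>m$, and this term
does not contribute. The remaining terms give (\ref{crossrel}).
\end{proof}

The following proposition extends \cite[Prop.~5.5]{HK04}. For the generation of
quantized nilradicals in degree one compare \cite{Gra}.

\begin{proposition}\label{corad}
The algebras $\cA_-$ and $\cA_+$ are generated by $\cA_{1,0}$ and $\cA_{0,1}$,
respectively. The coradical filtration of $\Ubar$ is
$C_k\Ubar=\bigoplus_{m+n\le k}\Ubar_{m,n}$.
\end{proposition}
\begin{proof}
For $n\ge1$ one has
$U^\pm_{(n)}=U^\pm_{(1)}U^\pm_{(n-1)}=N^\pm_{(1)}U^\pm_{(n-1)}$. By induction
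$U^\pm_{(n)}=(N^\pm_{(1)})^nU_S^\pm$, and hence
$N^\pm_{(n)}=(N^\pm_{(1)})^n$. This gives the first claim, and with Lemma
\ref{cross} it shows that $(\cA^+)^{k+1}=\bigoplus_{m+n>k}\cA_{m,n}$. The graded
coalgebra $\Ubar$ has coradical $\C\one$, so $C_k\Ubar$ is the annihilator of
$(\cA^+)^{k+1}$.
\end{proof}

Put $\phi_k=\iota_-(E_{\beta_k})$ and $\psi_k=\iota_+(F_{\beta_k})$. We
enumerate these elements and their weights by
\begin{align*}
  (\xi_1,\dots,\xi_{2M})&=(\phi_M,\dots,\phi_1,\psi_1,\dots,\psi_M),\\
  (\gamma_1,\dots,\gamma_{2M})&=(-\beta_M,\dots,-\beta_1,\beta_1,\dots,\beta_M).
\end{align*}

\begin{proposition}\label{PBW}
The monomials $\xi_1^{m_1}\cdots\xi_{2M}^{m_{2M}}$ form a basis of $\cA$, and
\begin{align}\label{xirel}
  \xi_j\xi_i-q^{(\gamma_i,\gamma_j)}\xi_i\xi_j\in
  \C\langle\xi_{i+1},\dots,\xi_{j-1}\rangle\qquad\mbox{for all }i<j.
\end{align}
\end{proposition}
\begin{proof}
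The monomials are the products $\iota_-(E^\mm)\iota_+(F^{\mm'})$, which form a
basis by Lemma \ref{cross}. If $j\le M$ or $i>M$ then (\ref{xirel}) is the
image of (\ref{LSrel}) under $\iota_\mp$.

Let $l\in S$. By (\ref{comm}),
\begin{align*}
  (\phi_kE_l)(y\one)=
  \pair{y}{E_{\beta_k}E_l-q^{-(\alpha_l,\beta_k)}E_lE_{\beta_k}}
  \qquad\mbox{for all }y\in U^-.
\end{align*}
As $\phi_kE_l\in\cA_-$ and the pairing is nondegenerate, the second argument
lies in $N^+$. By (\ref{LSrel}) it involves only root vectors preceding
$E_{\beta_k}$. Hence $\phi_kE_l\in\C\langle\phi_1,\dots,\phi_{k-1}\rangle$.
Since $\cA_-$ is a $K$-module algebra it follows that
$\phi_kE^\mm\in\C\langle\phi_1,\dots,\phi_{k-1}\rangle$ whenever
$0\neq|\mm|\in\Z S$. In the same way
$\psi_kF^\mm\in\C\langle\psi_1,\dots,\psi_{k-1}\rangle$. Now (\ref{crossrel})
gives (\ref{xirel}) for $i\le M<j$.
\end{proof}

Let $\cA^{(k)}=\C\langle\xi_1,\dots,\xi_k\rangle$. By Proposition \ref{PBW}
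this algebra is an Ore extension $\cA^{(k-1)}[\xi_k;\sigma_k,\delta_k]$, where
\begin{align*}
  \xi_kb=\sigma_k(b)\xi_k+\delta_k(b),\quad
  \sigma_k(b)=q^{(\gamma_k,\wght(b))}b,\quad
  \sigma_k\delta_k=q^{(\gamma_k,\gamma_k)}\delta_k\sigma_k.
\end{align*}
In particular it is noetherian. By the last relation the elements killed by
some power of $\delta_k$ form a subalgebra. By (\ref{xirel}) and descending
induction this subalgebra contains $\xi_{k-1},\dots,\xi_1$. So $\delta_k$ is
locally nilpotent.

The \textit{support} of a character $\chi$ of $\cA^{(k)}$ is the set
$\{\gamma_i\,|\,\chi(\xi_i)\neq0\}$. The torus $H$ acts on characters by
$(t\chi)(b)=t(\wght(b))\chi(b)$. The proof of orthogonality in the next lemma
is adapted from \cite[Lem.~3.1]{HK11}.

\begin{lemma}\label{pointed}
Let $0\le k\le 2M$.
\begin{itemize}
\item[(i)] Every finite dimensional simple $\cA^{(k)}$-module is
one-dimensional.
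\item[(ii)] The support of a character of $\cA^{(k)}$ consists of pairwise
orthogonal roots. The characters with this support form one $H$-orbit, and
their nonzero values $\chi(\xi_i)$ can be prescribed arbitrarily.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Each $\sigma_j$ multiplies the generators by elements of the torsion free
group $q^\Z$, and $\sigma_j\delta_j$ is a multiple of $\delta_j\sigma_j$ by a
scalar which is not a root of unity. In such an iterated Ore extension all
prime ideals are completely prime \cite[Thm.~2.3]{GL}. So no matrix algebra of
size greater than one is a quotient of $\cA^{(k)}$.

(ii) Suppose that $\chi(\xi_i)\chi(\xi_j)\neq0$ and $(\gamma_i,\gamma_j)\neq0$,
with $j-i>0$ minimal. Relation (\ref{xirel}) is homogeneous for weight and
bidegree. Hence $\chi$ is nonzero on a nonempty word in
$\xi_{i+1},\dots,\xi_{j-1}$ of weight $\gamma_i+\gamma_j$. By minimality the
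weights of the different letters of this word are orthogonal to each other and
to $\gamma_i$ and $\gamma_j$. Then $\gamma_i+\gamma_j$ is nonzero and
orthogonal to itself, which is impossible. So the support $\Theta$ is
orthogonal. In particular it is linearly independent, and
$H\to(\C^\times)^\Theta$ is surjective.
\end{proof}

\section{Finite Dimensional Representations of $\cqgl$}\label{findim}
We first relate $\cA$ to a localization of $\cL$. Let $\nu\in P$, and let
$\phi\in(U^-)^\ast$ and $\psi\in(U^+)^\ast$ each be supported on one weight
space. Define $[\phi,\nu,\psi]\in U^\ast$ by
\begin{align*}
  [\phi,\nu,\psi](yK_\gamma x)=\phi(y)\,q^{(\nu,\gamma)}\,\psi(x),\qquad
  y\in U^-,\ x\in U^+,
\end{align*}
and let $\cD$ be the span of these functionals. Equivalently, $\cD$ is spanned
by those weight vectors $f$ of the left $U$-module $U^\ast$, with weight in
$P$, for which $f(yx)$ vanishes for all but finitely many pairs of weights of
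$y$ and $x$. This description shows that $\cD$ is an algebra containing $\cqg$.

The formula $a_\mu=[\vep,\mu,\vep]$ extends the definition of $a_\mu$ to all
$\mu\in P$. From the coproduct of $U$ one reads off
\begin{align}\label{Drel}
\begin{aligned}
  {}[\phi,\mu,\vep]\,[\vep,\nu,\psi]&=[\phi,\mu+\nu,\psi],\\
  a_\mu\,[\phi,\nu,\psi]&=q^{(\mu,\wght(\phi))}[\phi,\mu+\nu,\psi],\\
  {}[\phi,\nu,\psi]\,a_\mu&=q^{(\mu,\wght(\psi))}[\phi,\mu+\nu,\psi].
\end{aligned}
\end{align}
In particular $a_\mu^{-1}=a_{-\mu}$. Put
\begin{align*}
  \tL_n=\{f\in\cD\,|\,kf=\vep_n(k)f\mbox{ for all }k\in K\},\qquad
  \tL=\bigoplus_{n\in\Z}\tL_n.
\end{align*}
This graded algebra contains $\cL$ and $a^{-1}$. For fixed $m,n$ the element
$yx\one$ with $y\in U^-_{(m)}$, $x\in U^+_{(n)}$ is nonzero for only finitely
many pairs of weights, because $\Ubar_{0,n}$ and $\Ubar_{m,n}$ are finite
dimensional. Therefore $\tL_0=\cA$, and $\B$ is a subalgebra of $\cA$.

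\begin{lemma}\label{denom}
(i) If $f\in\cD$ and $n$ is large, then $fa_{n\rho}$ is a linear combination of
products $c_{g,v_\mu}c_{f_\nu,v}$ with $\mu,\nu\in P^+$.

(ii) If $f\in\tL$ and $n$ is large, then $a^nf\in\cL$. Thus $\tL$ is the left
ring of fractions of $\cL$ with respect to the powers of $a$.
\end{lemma}
\begin{proof}
(i) Fix $\phi$ and $\psi$. If all $(\mu,\alpha_i)$ and $(\nu,\alpha_i)$ are
large, then by (\ref{ann}) one has $[\phi,\mu,\vep]=c_{g,v_\mu}$ and
$[\vep,\nu,\psi]=c_{f_\nu,v}$ for suitable $g$ and $v$. Now use (\ref{Drel}).

(ii) We may assume that $f$ is homogeneous. Put $g=a^nf$ and
$\mu=n(\rho-\lambda)$. By (\ref{Drel}) and the proof of (i) one has
$ga_\mu\in\cqg$ for large $n$. If $i\notin S$ then $F_ia_\mu=0$, so
\begin{align*}
  (F_i^lg)\,a_\mu=F_i^l(ga_\mu)=0\qquad\mbox{for large }l.
\end{align*}
As $a_\mu$ is invertible, $F_i^lg=0$. If $i\in S$ then $F_ig=0$. Moreover
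$U^+g$ is finite dimensional since $g\in\cD$. Hence all $E_i$ and $F_i$ act
locally nilpotently on $Ug=U^-U^+g$ \cite[5.7]{Jan}. The weights of $Ug$ are
then stable under the Weyl group. They lie below finitely many elements of $P$
and have finite multiplicities. So $Ug$ is finite dimensional with weights in
$P$. As $g$ is a matrix coefficient of $Ug$, one gets $g\in\cqg\cap\tL=\cL$.
\end{proof}

\begin{lemma}\label{bij}
If $X$ is a finite dimensional $\B$-module, then $a$ acts bijectively on
$\cM=\cL\ot_\B X$.
\end{lemma}
\begin{proof}
The functor of Lemma \ref{strong} is exact, so we may assume that $X$ is
simple, of dimension $d$. Then $\cM$ has no graded submodules other than $0$
and $\cM$.

By Lemma \ref{strong} there is a weight vector $f\in V(\lambda)^\ast$ such that
$c=c_{f,v_\lambda}$ does not act by zero on $\cM$. Choose $f$ of minimal weight
with this property. For $\mm\neq0$ one has $E^\mm c=0$, and $cE^\mm$ acts by
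zero. So (\ref{RTT}) gives the identity of operators on $\cM$
\begin{align}\label{normal}
  cb=q^{n(\lambda,\lambda)-(\nu,\wght(f))}\,bc\qquad
  \mbox{for }b\in\cL_n\cap\cqg_{\nu,n\lambda}.
\end{align}
Thus the kernel and the image of $c$ are graded submodules, and $c$ is
bijective. In particular $\dim\cM_n=d$ for all $n$.

The operator $h=c^{-1}a$ preserves each $\cM_n$. By (\ref{normal}) the operator
$a^k$ is a nonzero multiple of $c^kh^k$. Hence $\ker a^k=\ker h^k$, and this
space equals $\ker a^d$ for all $k\ge d$. Given $b\in\cL$, Lemma
\ref{denom}(ii) applied to $ba^{-d}$ yields $a^nb\in\cL a^d$ for large $n$.
Therefore $\ker a^d$ is a graded submodule. It is different from $\cM$ by Lemma
\ref{noideal}, so it is zero. Thus $a:\cM_n\to\cM_{n+1}$ is injective for all
$n$, and it is bijective because the dimensions agree.
\end{proof}

\begin{proposition}\label{extend}
Every finite dimensional $\B$-module structure extends uniquely to $\cA$.
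Restriction $\cA^\circ\to\B^\circ$ is an isomorphism of $K$-module coalgebras.
\end{proposition}
\begin{proof}
Let $X$ be a finite dimensional $\B$-module. By Lemmas \ref{denom}(ii) and
\ref{bij} the action of $\cL$ on $\cL\ot_\B X$ extends to a graded action of
$\tL$. So $\cA=\tL_0$ acts on the component $X$ of degree zero. In particular
the restriction map is surjective.

Let $I\subset\cA$ be an ideal of finite codimension, $Y=\cA/I$, and let
$X\subset Y$ be the image of $\B$. The submodule $\cL X$ of $\tL\ot_\cA Y$ is a
quotient of $\cL\ot_\B X$. Hence $a\cL X=\cL X$ by Lemma \ref{bij}. So $\cL X$
is stable under $a^{-1}$, and thus under $\tL$. Its component $X$ of degree
zero is then an $\cA$-submodule of $Y$ containing $1$. This shows that
$\B+I=\cA$, which gives both injectivity and uniqueness.
\end{proof}

From now on we identify $\B^\circ$ with $\cA^\circ$. In particular every
character of $\B$ has a support.

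\begin{proposition}\label{chars}
Every finite dimensional simple $\B$-module is one-dimensional. Taking supports
is a bijection from the $H$-orbits of characters of $\B$ to the admissible
sets. All roots $\beta$ in an admissible set satisfy $\hght_S(\beta)=\pm1$.
\end{proposition}
\begin{proof}
By Proposition \ref{extend} and Lemma \ref{pointed} it remains to find the
supports $\Theta=\Theta_+\cup(-\Theta_-)$ of the characters of $\cA$. Condition
(A1) is necessary, and we assume it.

\textit{Step 1. Characters of $\cA_\pm$.}
Put $w=w_Sw_0$. Lusztig's automorphism $T_{w_S}$ maps the algebra $U^+[w]$ of
\cite[8.24]{Jan} onto $N^+$, and it maps the root vector of weight $w_S\beta_k$
to $E_{\beta_k}$. By \cite[Sect.~3]{HK11}, a subset
$\Theta'\subset R^+\cap w(-R^+)$ is the set of roots whose root vectors are not
killed by a suitable character of $U^+[w]$ if and only if $\Theta'$ is
orthogonal and
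\begin{align*}
  \ell\Big(\prod_{\beta\in\Theta'}s_\beta\cdot w\Big)=\ell(w)-\#\Theta'.
\end{align*}
For $\Theta'=w_S\Theta_\pm$ the element on the left is
$w_S\big(\prod_{\beta\in\Theta_\pm}s_\beta\big)w_0$, so this condition is (A2).
The isomorphism $U^+\to U^-$, $E_i\mapsto F_i$, maps $E_\beta$ to a multiple of
$F_\beta$. Hence characters $\chi_\pm$ of $\cA_\pm$ with supports
$\pm\Theta_\pm$ exist if and only if (A2) holds.

In that case, by Proposition \ref{corad}, each element of $\Theta_\pm$ is a sum
of elements of $\Theta_\pm$ on which $\hght_S$ equals one. By linear
independence $\hght_S=1$ on all of $\Theta_\pm$.

\textit{Step 2. Compatibility of $\chi_-$ and $\chi_+$.}
The relations (\ref{crossrel}) of bidegree $(1,1)$ suffice to reorder any word
in $\cA_{1,0}$ and $\cA_{0,1}$. By Lemma \ref{cross} and Proposition
\ref{corad} they therefore present $\cA$ as a quotient of the free product of
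$\cA_-$ and $\cA_+$. In degree one $\chi_+$ and $\chi_-$ are the evaluations at
linear combinations, with nonzero coefficients, of the $E_\beta\one$,
$\beta\in\Theta_+$, and of the $F_\gamma\one$, $\gamma\in\Theta_-$,
respectively. By (A1) one has $(\beta,\gamma)=0$, and the weights
$\beta-\gamma$ are distinct. So $\chi_-$ and $\chi_+$ combine to a character of
$\cA$ if and only if
\begin{align}\label{pairs}
  \sum_{0\neq|\mm|\in\Z S}\theta_\mm\,E^\mm F_\gamma\one\ot F^\mm E_\beta\one=0
  \qquad\mbox{for all }\beta\in\Theta_+,\ \gamma\in\Theta_-.
\end{align}

For $\alpha\in R_S^+$ the elements $E_\alpha,F_\alpha,K_\alpha^{\pm1}$ generate
a quantized $\mathfrak{sl}_2$ in $K$. The weights of $\Ubar_{0,1}$ and
$\Ubar_{1,0}$ are the roots with $\hght_S=\pm1$, each with multiplicity one, so
every $\alpha$-string in them is a simple module. Hence
$E_\alpha F_\gamma\one\ot F_\alpha E_\beta\one\neq0$ if and only if
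$\beta-\alpha$ and $\gamma-\alpha$ are roots. If there is no such $\alpha$,
then each summand in (\ref{pairs}) vanishes, as one sees from the rightmost
factors of $E^\mm$ and $F^\mm$. Otherwise choose such an $\alpha$ of minimal
height. Then exactly one summand with $|\mm|=\alpha$ is nonzero, and
(\ref{pairs}) fails. Thus (\ref{pairs}) is equivalent to (A3).
\end{proof}

For the full flag manifold, $S=\emptyset$, the admissible sets are the
orthogonal subsets of $\pi\cup(-\pi)$. For $\C P^r$ with
$\gfrak=\mathfrak{sl}_{r+1}$ they are the empty set and the $2r$ sets
$\{\gamma_i\}$.

\section{Duality}\label{duality}
For $\bt\in\C^k$ and $\pp\in\N_0^k$ define a functional on $\cA^{(k)}$ by
\begin{align}\label{basis}
  \partial^\pp_\bt(\xi_1^{m_1}\cdots\xi_k^{m_k})=
  \prod_{i=1}^k\binom{m_i}{p_i}t_i^{m_i-p_i},
\end{align}
where $0^0=1$ and a factor with $m_i<p_i$ is zero. These functionals are
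linearly independent, being tensor products of elements of the standard basis
of $\C[\xi]^\circ$. Call $\{\gamma_i\,|\,t_i\neq0\}$ the support of $\bt$. Let
$\cC_\Theta^{(k)}$ be the span of all $\partial^\pp_\bt$ for which $\bt$ has
support $\Theta$. A finite dimensional module will be called \textit{of type
$\Theta$} if all its composition factors are characters with support $\Theta$.

\begin{proposition}\label{Adual}
One has $(\cA^{(k)})^\circ=\bigoplus_\Theta\cC_\Theta^{(k)}$, where $\Theta$
runs through the supports of the characters of $\cA^{(k)}$. The summand
$\cC_\Theta^{(k)}$ consists of the matrix coefficients of the modules of type
$\Theta$.
\end{proposition}
\begin{proof}
\textit{Step 1. Every finite dimensional indecomposable module is of type
$\Theta$ for some $\Theta$.}

If $i\neq j$ then $\xi_i$ is killed by a product of operators
$b\mapsto\xi_jb-zb\xi_j$ with $z\in\C^\times$. For $i<j$ this is the local
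nilpotence of $\delta_j$. For $i>j$ use the opposite algebra, which satisfies
(\ref{xirel}) with the order of the generators reversed.

Decompose a finite dimensional module as a sum $X'\oplus X''$ of
$\xi_j$-stable subspaces, where $\xi_j$ is nilpotent on $X'$ and invertible on
$X''$. The above operators act invertibly on $\Hom(X',X'')$ and on
$\Hom(X'',X')$. So these blocks of each $\xi_i$ vanish, and $X'$, $X''$ are
submodules. On an indecomposable module each $\xi_j$ is therefore nilpotent or
invertible. Together with Lemma \ref{pointed}(i) this proves the claim.

\textit{Step 2. Reduction to a local finiteness statement.}

The Jordan forms of the $\xi_i$ show that the matrix coefficients of a module
of type $\Theta$ lie in $\cC_\Theta^{(k)}$. The sum of the $\cC_\Theta^{(k)}$
is direct. By Step 1 it remains to show that
$\cC_\Theta^{(k)}\subset(\cA^{(k)})^\circ$ if $\Theta$ is the support of a
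character. We use induction on $k$, the case $k=0$ being trivial.

Write $\cA^{(k)}=\cA'[\xi;\sigma,\delta]$ with $\cA'=\cA^{(k-1)}$, and put
$\Theta'=\Theta\setminus\{\gamma_k\}$. The space $\cC_\Theta^{(k)}$ is spanned
by the functionals $f\ot g:b\xi^m\mapsto f(b)g(\xi^m)$, where
$f\in\cC^{(k-1)}_{\Theta'}$ and $g=\partial^p_t\in\C[\xi]^\circ$, with $t\neq0$
precisely if $\gamma_k\in\Theta$. For the right action $(h\cdot b)(b')=h(bb')$
on functionals one has
\begin{align}\label{transl}
\begin{aligned}
  (f\ot g)\cdot b&=(f\cdot b)\ot g\qquad\mbox{for }b\in\cA',\\
  (f\ot g)\cdot\xi&=f\sigma\ot(g\cdot\xi)+f\delta\ot g.
\end{aligned}
\end{align}
We must show that $(f\ot g)\cdot\cA^{(k)}$ is finite dimensional. By induction
$f\cdot\cA'$ is a finite dimensional subspace of $\cC^{(k-1)}_{\Theta'}$. As
$\cA^{(k)}=\cA'\,\C[\xi]$, it suffices to prove that $(f\ot g)\cdot\C[\xi]$ is
finite dimensional for all $f,g$ as above.

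By induction $f$ vanishes on a product $J=\mathfrak{m}_1\cdots\mathfrak{m}_n$
of kernels of characters of $\cA'$ with support $\Theta'$. Let $I$ be the
intersection of the kernels of all such characters. This ideal is
$\sigma$-stable. By Lemma \ref{pointed}(ii) each of these characters extends to
a character $\chi$ with support $\Theta$. For a weight vector $b\in\cA'$ the
orthogonality of $\Theta$ gives
\begin{align*}
  \chi(\delta(b))=\big(1-q^{(\gamma_k,\wght(b))}\big)\chi(\xi)\chi(b)=0.
\end{align*}
Hence $\delta(\cA')\subset I$.

\textit{Step 3. The case $\gamma_k\in\Theta$.}

Here $\gamma_k$ is orthogonal to $\Theta'$, so
$\sigma(\mathfrak{m}_i)=\mathfrak{m}_i$. Also
$\delta(\mathfrak{m}_i)\subset I\subset\mathfrak{m}_i$. Thus $J$ is stable
under $\sigma$ and $\delta$. It has finite codimension since $\cA'$ is
noetherian. By (\ref{transl}) the finite dimensional space
$(\cA'/J)^\ast\ot(g\cdot\C[\xi])$ is stable under $\xi$, and it contains
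$f\ot g$.

\textit{Step 4. The case $\gamma_k\notin\Theta$.}

Here $g\cdot\xi^{p+1}=0$. Each power $I^l$, $l\ge0$, is stable under $\sigma$
and $\delta$, and
\begin{align*}
  \delta(ub)=\sigma(u)\delta(b)+\delta(u)b\equiv\delta(u)b\mod I^{l+1}
  \qquad\mbox{for }u\in I^l,\ b\in\cA'.
\end{align*}
So $\delta$ induces a locally nilpotent endomorphism of the finitely generated
right $\cA'$-module $I^l/I^{l+1}$. Such an endomorphism is nilpotent. Hence
$\delta$ is nilpotent on $\cA'/I^n$. As $I^n\subset J$ one gets $f\delta^e=0$
for some $e$. By (\ref{transl}) the functional $(f\ot g)\cdot\xi^m$ is a linear
combination of the $f\delta^{m-l}\sigma^l\ot(g\cdot\xi^l)$, $0\le l\le m$. It
vanishes for $m\ge e+p$.
\end{proof}

To describe the summands intrinsically, note that $\B^\circ$ is a
$\cqg^\circ$-module coalgebra via $(hf)(b)=h(b_{(1)})f(b_{(2)})$. This extends
the action of $U$. Each $t\in H$ defines a character
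$c_{f,v}\mapsto t(\wght(v))f(v)$ of $\cqg$, which acts on the characters of
$\B$ as in Section \ref{Ubar}. Let $\C_t$ be the corresponding module. The next
lemma is known, compare \cite[9.3, 9.4]{Jos} and \cite[Lem.~3.5]{GZ}. We
include a proof which is valid for all $q$ considered here.

\begin{lemma}\label{Gmod}
(i) Every finite dimensional simple $\cqg$-module is isomorphic to some $\C_t$.

(ii) The injective hull of $\C_t$ is a union of finite dimensional submodules.
\end{lemma}
\begin{proof}
The algebra $\cqg$ is noetherian \cite[I.8.18]{BG}. It is generated by the
matrix coefficients of the $V(\omega_i)$ with respect to weight bases. Choose
an injective homomorphism $\eta:P\to\mathbb{R}$ which is positive on $\pi$. Let
$b_1,\dots,b_p$ be those generators which lie in some $\cqg_{\nu,\mu}$ with
$\nu\neq\mu$, ordered by decreasing $|\eta(\mu-\nu)|$. Use (\ref{RTT}) with
$b_k$ in the role of $c$ if $\eta(\mu-\nu)>0$, and in the role of $b$
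otherwise. Modulo the ideal generated by $b_1,\dots,b_{k-1}$ this gives
\begin{align}\label{polyn}
  b_kb\equiv q^{\pm((\mu,\mu')-(\nu,\nu'))}\,bb_k\qquad
  \mbox{for all }b\in\cqg_{\nu',\mu'}.
\end{align}
Again by (\ref{RTT}), the quotient of $\cqg$ by all $b_k$ is commutative.

(i) Let $X$ be a finite dimensional simple module. By Lemma \ref{noideal} for
$S=\emptyset$ the element $a_\rho$ is not nilpotent on $X$. So none of its
commuting factors $a_{\omega_i}$ is nilpotent. Suppose that some $b_k$ does not
act by zero, and take $k$ minimal. By (\ref{polyn}) it acts invertibly and
conjugates $a_{\omega_i}$ into $q^{\pm(\mu-\nu,\omega_i)}a_{\omega_i}$.
Comparing eigenvalues gives $\mu=\nu$, a contradiction.

Thus $X$ is given by a character $h$ which vanishes on $\cqg_{\nu,\mu}$ for
$\nu\neq\mu$. Define $t\in H$ by $t(\omega_i)=h(a_{\omega_i})$. Then $h$ and
$t$ agree on all $c_{g,v_\mu}$ and $c_{f_\nu,v}$. By Lemma \ref{denom}(i) they
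are equal.

(ii) Let $Y$ be a finitely generated essential extension of $\C_t$ which is
killed by $b_1,\dots,b_{k-1}$. We show by descending induction on $k$ that
$\dim Y<\infty$. For $k=p+1$ this follows from the commutative Artin--Rees
lemma. For $k\le p$ the kernels and images of the powers of $b_k$ on $Y$ are
submodules by (\ref{polyn}). The kernels stabilize, so
$b_k^nY\cap\ker b_k^n=0$ for large $n$. Since $\C_t\subset\ker b_k$ is
essential, $b_k^nY=0$. By induction $\ker b_k$ is finite dimensional, and hence
so is $Y$.
\end{proof}

\begin{proposition}\label{cyclic}
Let $\chi$ be a character of $\B$. Then $\cqg^\circ\chi$ consists of the matrix
coefficients of the finite dimensional $\B$-modules all of whose composition
factors lie in $H\chi$.
\end{proposition}
\begin{proof}
The map $\varphi:\B\to\cqg$, $b\mapsto b_{(1)}\chi(b_{(2)})$, is a homomorphism
of left $\cqg$-comodule algebras, and $h\chi=h\circ\varphi$ for
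$h\in\cqg^\circ$. One inclusion therefore follows from Lemma \ref{Gmod}(i).

Since all $V(\mu)$ are semisimple over $K$, the algebra $\cqg$ is faithfully
flat over $\B$ and the coalgebra $\cqg/\cqg\B^+$ is cosemisimple
\cite[Thm.~2.2]{MS}. By \cite[Thm.~1]{Tak} the left comodules over this
coalgebra form a category equivalent to that of right $\B$-modules with a
compatible left $\cqg$-coaction. So all epimorphisms in the latter category
split. Let $Z$ denote the object $\cqg$ with right action via $\varphi$. The
action map $Z\ot\B\to Z$ splits, so $Z$ is a projective $\B$-module.

It follows that injective $\cqg$-modules remain injective when pulled back
along $\varphi$. Let $X$ be a finite dimensional $\B$-module with composition
factors in $H\chi$. Its socle embeds into the pullback of a finite sum of
injective hulls of modules $\C_t$, and this extends to an embedding of $X$. By
Lemma \ref{Gmod}(ii) the image lies in a finite dimensional $\cqg$-module. So
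the matrix coefficients of $X$ belong to $\cqg^\circ\chi$.
\end{proof}

For each admissible $\Theta$ let $\chi_\Theta$ be the character of $\B$ whose
extension to $\cA$ maps $\xi_i$ to $1$ if $\gamma_i\in\Theta$ and to $0$
otherwise. We can now prove the two main results.

\begin{theorem}\label{dual}
Let $S\subsetneq\pi$ be arbitrary and $\B=\cqgl$.
\begin{enumerate}
\item The coalgebra $\B^\circ$ is pointed. Its set of grouplike elements is the
disjoint union of the orbits $H\chi_\Theta\cong(\C^\times)^{\#\Theta}$, with
$\Theta$ admissible.
\item There is a decomposition of $\cqg^\circ$-module coalgebras
\begin{align*}
  \B^\circ=\bigoplus_{\Theta\ \mathrm{admissible}}\cqg^\circ\chi_\Theta.
\end{align*}
\item The restrictions to $\B$ of the functionals $\partial^\pp_\bt$ from
(\ref{basis}), where $\pp\in\N_0^{2M}$ and $\bt\in\C^{2M}$ has support
$\Theta$, form a basis of $\cqg^\circ\chi_\Theta$.
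\item Evaluation maps $\Ubar$ isomorphically onto $\cqg^\circ\chi_\emptyset$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement follows from Proposition \ref{chars} and Lemma
\ref{pointed}(ii). By Propositions \ref{extend}, \ref{chars} and \ref{Adual}
the coalgebra $\B^\circ$ is the direct sum of the $\cC_\Theta^{(2M)}$ with
$\Theta$ admissible. Propositions \ref{Adual} and \ref{cyclic} give
$\cC_\Theta^{(2M)}=\cqg^\circ\chi_\Theta$. This proves the second and third
statements. The $\partial^\pp_0$ are dual to the monomial basis of $\cA$, so
they span the graded dual of $\cA$, which is $\Ubar$.
\end{proof}

\begin{theorem}\label{locfin}
For every $S\subsetneq\pi$ one has
\begin{align*}
  F(\B^\circ,K)=\{f\in\B^\circ\,|\,\dim(U^0f)<\infty\}=\Ubar.
\end{align*}
\end{theorem}
\begin{proof}
The $\Ubar_{m,n}$ are finite dimensional $K$-modules, so
$\Ubar\subset F(\B^\circ,K)$. The summands in Theorem \ref{dual} are
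$U^0$-stable. It remains to show that $\dim(U^0f)=\infty$ for each nonzero
$f\in\cC_\Theta^{(2M)}$ with $\Theta\neq\emptyset$.

Pick $\gamma_k\in\Theta$ and a monomial on which $f$ does not vanish, and vary
the exponent $m_k$ of this monomial. The value of $f$ is then a nonzero sum of
terms $z^{m_k}m_k^p$ with $z\neq0$ and constant coefficients. So it is nonzero
for infinitely many $m_k$. Thus $f$ is nonzero on infinitely many weight spaces
of $\cA$. Since $q$ is not a root of unity, $U^0$ acts on these by distinct
characters. Hence $\dim(U^0f)=\infty$.
\end{proof}

The other half of the duality in \cite[Thm.~6.5]{HK04}, namely
$\B=\{b\in\Ubar^\ast\,|\,\dim(bU)<\infty\}$, is proved there without using
irreducibility. So both halves hold for all flag manifolds. The graded duality
\cite[Prop.~6.4, Cor.~6.6]{HK04} extends as well.

\begin{cor}\label{graded}
The pairing $\B/(\B^+)^{k+1}\times C_k\Ubar\to\C$ is nondegenerate for all $k$.
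The graded $K$-module algebra $\bigoplus_k(\B^+)^k/(\B^+)^{k+1}$ is isomorphic
to $\cA$, and
\begin{align*}
  \sum_{k\ge0}\dim\big((\B^+)^k/(\B^+)^{k+1}\big)z^k=
  \prod_{\beta\in\gproots}\big(1-z^{\hght_S(\beta)}\big)^{-2}.
\end{align*}
\end{cor}
\begin{proof}
The algebra $\B$ is finitely generated \cite[Prop.~3.2]{HK04}. So
$\B/(\B^+)^{k+1}$ is finite dimensional, and its dual is the $(k+1)$-fold wedge
of $\C\vep$ in $\B^\circ$. The same holds for $\cA$. By Proposition
\ref{extend} the inclusion $\B\subset\cA$ therefore induces isomorphisms
$\B/(\B^+)^{k+1}\cong\cA/(\cA^+)^{k+1}$. Now apply Propositions \ref{corad} and
\ref{PBW}.
\end{proof}

In particular $\dim\B^+/(\B^+)^2$ takes its classical value $2M$ if and only if
$G/P_S$ is irreducible.

\section{Covariant First Order Differential Calculus}\label{diffcalc}
A first order differential calculus over $\B$ \cite{Wor} is a $\B$-bimodule
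$\Gamma$ generated by the image of a derivation $\mathrm{d}:\B\to\Gamma$. It is
\textit{covariant} if $\Gamma$ carries a left $\cqg$-coaction for which
$\mathrm{d}$ and both actions of $\B$ are colinear. Its dimension is
$\dim_\C\Gamma/\B^+\Gamma$. A nonzero covariant calculus is
\textit{irreducible} if it has no nontrivial covariant quotient.

By \cite[Cor.~5]{HK03}, see also \cite[Sect.~7]{HK04}, the $n$-dimensional
covariant calculi correspond bijectively to the $(n+1)$-dimensional subspaces
$T^\vep\subset\B^\circ$ with
\begin{align}\label{tangent}
  \vep\in T^\vep,\qquad \kow T^\vep\subset T^\vep\ot\B^\circ,\qquad
  KT^\vep\subset T^\vep.
\end{align}
The irreducible calculi correspond to the minimal subspaces $T^\vep\neq\C\vep$
of this kind. The quantum tangent space is $T=\{f\in T^\vep\,|\,f(1)=0\}$.

\begin{theorem}\label{calculi}
The finite dimensional covariant first order differential calculi over $\cqgl$
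correspond bijectively to the finite dimensional $K$-stable right coideals of
$\Ubar$ which contain $\one$. Exactly $2(r-\#S)$ of them are irreducible. Their
quantum tangent spaces are $KE_s\one$ and $KF_s\one$ for $s\notin S$, both of
dimension $\#(R\cap(\alpha_s+\Z S))$.
\end{theorem}
\begin{proof}
The first statement follows from (\ref{tangent}) and Theorem \ref{locfin}.

Let $T^\vep\neq\C\one$, and choose $u\in T^\vep$ which lies in
$C_k\Ubar\setminus C_{k-1}\Ubar$ for some $k\ge1$. By Proposition \ref{corad}
there are $\phi,\psi\in\cA$ of total degrees $1$ and $k-1$ with
$(\phi\psi)(u)\neq0$. Then $u_{(1)}\psi(u_{(2)})$ lies in
$T^\vep\cap C_1\Ubar$ but not in $\C\one$. So $T$ has nonzero intersection with
the space $\Ubar_{0,1}\oplus\Ubar_{1,0}$ of primitive elements. Conversely,
every $K$-submodule of this space is a quantum tangent space. The irreducible
calculi thus correspond to the simple submodules of
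\begin{align*}
  \Ubar_{0,1}\oplus\Ubar_{1,0}=\bigoplus_{s\notin S}
  \big(KE_s\one\oplus KF_s\one\big).
\end{align*}
Each summand is finite dimensional and generated by a lowest or a highest
weight vector for $K$, so it is simple. Its weights are the roots in
$\pm\alpha_s+\Z S$, each with multiplicity one. In particular the summands are
pairwise nonisomorphic.
\end{proof}

Unless $G/P_S$ is irreducible, these calculi have dimension less than $M$.
Calculi modelled on the whole nilradical were constructed in \cite{OS} for type
$A$, and in \cite{Mat} for generic $q$ and $\gfrak$ not of type $F_4$, $E_7$,
$E_8$. The familiar construction of tangent spaces from $R$-matrices gives such
calculi in all cases.

\begin{proposition}
For all $\gfrak$ and $S$ there exist covariant calculi of dimension $M$ over
$\cqgl$ whose quantum tangent spaces $T_\pm\subset\Ubar_\pm$ have the weights
$\pm\beta$, $\beta\in\gproots$.
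\end{proposition}
\begin{proof}
Let $V$ be the simple module whose highest weight is the highest root. Its
weights are $0$, with multiplicity $r$, and the roots, with multiplicity one.
The map $V_0\to\bigoplus_iV_{\alpha_i}$, $v\mapsto(E_iv)_i$, is injective and
hence bijective. Choose $v_0\in V_0$ such that $E_iv_0=0$ precisely for
$i\in S$. Then the same holds for $F_iv_0$, and $v_0$ is $K$-invariant.

If $\beta,\beta+\alpha_i\in R^+$ then $F_iV_{-\beta}=V_{-\beta-\alpha_i}$,
because this $\alpha_i$-string is a simple module. Every root in $\gproots$ is
reached from some $\alpha_s$, $s\notin S$, by adding simple roots one at a time
inside $R^+$. So $N^-v_0=U^-v_0$ has the weights $0$ and $-\beta$,
$\beta\in\gproots$, each with multiplicity one. In the same way there is a
$K$-invariant $f_0\in V^\ast$ such that $f_0N^+=f_0U^+$ has these weights.

Let $T_+^\vep\subset\Ubar_+$ and $T_-^\vep\subset\Ubar_-$ consist of the
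elements
\begin{align*}
  (\mathrm{id}\ot f)\rh(v_0\ot\one)&=
    \sum_\mm\theta_\mm f(F^\mm v_0)E^\mm\one,\qquad f\in V^\ast,\\
  (f_0\ot\mathrm{id})\rh(\one\ot v)&=
    \sum_\mm\theta_\mm f_0(E^\mm v)F^\mm\one,\qquad v\in V,
\end{align*}
respectively. Both spaces contain $\one$. They are $K$-stable since $\rh$ is
$U$-linear and $v_0$, $f_0$, $\one$ are $K$-invariant. By (\ref{orth}) their
annihilators in $\cA_+$ and $\cA_-$ are
\begin{align*}
  \iota_+\big(\{y\in N^-\,|\,yv_0=0\}\big),\qquad
  \iota_-\big(\{x\in N^+\,|\,f_0x=0\}\big).
\end{align*}
These are right ideals, because $\iota_+$ reverses products and $\iota_-$
preserves them. Hence the $T_\pm^\vep$ satisfy (\ref{tangent}). They are dual
to $N^-v_0$ and $f_0N^+$, which gives their weights.
\end{proof}

\end{document}
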